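# Threefolds of general type with $p_g\ge2$ whose sixth canonical map is not birational

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complex threefold of general type with $p_g\ge 2$ has non-birational sixth canonical map if and only if its canonical model belongs to one of three explicit families of weighted hypersurfaces. This replaces the numerical classification of Chen–Hu–Penegini, which leaves 263 candidate baskets, by a complete list of canonical rings.

## 1. Results

Let $X$ be a complex projective threefold of general type, and let $\varphi_m$ be its $m$-canonical map. A $(a,b)$-surface is a surface of general type whose minimal model has $K^2=a$ and $p_g=b$.

### Previous results

- M. Chen [C03] proved that $\varphi_6$ is birational if $p_g\ge3$, and that $\varphi_8$ is birational if $p_g=2$. He characterized the failure of $\varphi_7$ by a family of genus 2 curves of canonical degree $2/3$ [C14].
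- Chen, Hu and Penegini [CHP, Theorem 1.2] proved that if $p_g=2$ and $\varphi_6$ is not birational, then one of the following holds, in their numbering.
  - (2) The canonical pencil consists of $(2,3)$-surfaces of canonical degree $1/2$.
  - (3) It consists of $(1,2)$-surfaces. The induced genus 2 curves have canonical degree (i) $2/3$ or (ii) $4/5$; or they have degree $1$, the surfaces have degree $1/2$, and (iii) $P_2=5$ or (iv) $P_4=14$.
  - (4) It consists of $(1,2)$-surfaces, and the weighted basket lies in a computer-generated set $\mathbb S_2$ of 263 elements.

  They left open whether (2) occurs and which elements of $\mathbb S_2$ occur.
- Chen, Hu and Jiang [CHJ] proved that if $p_g\ge2$ and $\operatorname{Vol}(X)=1/3$, then the canonical model is a hypersurface $w^2=\tilde f$ of degree 16 in $\mathbb P(1,1,2,3,8)$. They also determined its moduli space.

For $p_g\geq1$, Yu [Y] recently proved the sharp bound $m\ge14$; the new case there is $p_g=1$. To my knowledge, [CHP] remains the best result on $\varphi_6$ for $p_g=2$.

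### New results

**Theorem A.** *Let $X$ be a threefold of general type with $p_g(X)\ge2$. Then $\varphi_6$ is not birational if and only if the canonical model of $X$ is a hypersurface*
$$w^2=\tilde f(s,t,u,y)$$
*with canonical singularities, of one of the following types. All three types occur.*

| Type | $K$ | Vol | $P_2,\dots,P_6$ | Basket |
|---|---|---|---|---|
| $X_{14}\subset\mathbb P(1,1,2,2,7)$ | $\mathcal O(1)$ | $1/2$ | $5,8,14,20,30$ | $7\times(1,2)$ |
| $X_{16}\subset\mathbb P(1,1,2,3,8)$ | $\mathcal O(1)$ | $1/3$ | $4,7,11,16,23$ | $2\times(1,2),(1,3)$ |
| $X_{26}\subset\mathbb P(1,2,3,5,13)$ | $\mathcal O(2)$ | $8/15$ | $4,8,13,20,29$ | $(1,3),(1,5)$ |

**Corollary B.** *Assume $p_g\ge2$.*

1. *The map $\varphi_7$ is not birational if and only if $X$ is of type $X_{16}$, if and only if $\operatorname{Vol}(X)=1/3$.*
2. *The canonical threefolds with non-birational $\varphi_6$ form three irreducible unirational families. Their dimensions are $190$, $189$ and $160$, in the order of the table.*
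3. *Cases (3)(i) and (3)(ii) of [CHP] are exactly the types $X_{16}$ and $X_{26}$. Cases (3)(iii) and (3)(iv) coincide, and together with case (2) they make up the type $X_{14}$. All these cases occur.*
4. *Case (4) of [CHP] contributes no further threefolds. At most one of its 263 baskets belongs to a threefold with non-birational $\varphi_6$.*

The proof uses no computer calculation. We write $X$ birationally as $w^2=f(t,u,y)$ and reduce the failure of $\varphi_6$ to a condition on one valuation (§§2–3). This valuation bounds a weighted degree of $f$ (§4). We then show that the resulting hypersurface is the canonical model (§5).

Working with the canonical algebra of the fibration is in the spirit of Coughlan–Pignatelli [CP]. Lemma 4.2 adapts the differentiation argument behind the Shestakov–Umirbaev inequality [SU, V].

## 2. Set-up

In §§2–5, $X$ is smooth, $p_g\ge2$, and $\varphi_6$ is not birational.

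By [C03], $p_g=2$. Irregular threefolds of general type have birational $\varphi_6$ [CCJ], so $q(X)=0$. After blowing up, the canonical map is therefore a morphism $h:X\to\mathbb P^1$ with connected fibres $F_\lambda$. Let $F$ be a general fibre, and write
$$H^0(K_X)=\langle\omega,t\omega\rangle,\qquad \operatorname{div}\omega=F_\infty+Z,\qquad \mathbb K=\mathbb C(t).$$

We use the following results.

- **(T1)** The restriction $H^0(m(K_X+F))\to H^0(mK_F)$ is surjective for $m\ge2$ [Ka, Theorem A].
- **(T2)** The bundle $h_*\omega_X\otimes\mathcal O(2)$ is globally generated [Fu].
- **(T3)** Nadel vanishing and the standard properties of multiplier ideals [L, Chapters 9 and 11]. Note that if $\mathcal F$ is torsion free and $H^1(X,\mathcal F)=0$, then $H^1(h_*\mathcal F)=0$. Hence $h_*\mathcal F\otimes\mathcal O(1)$ is globally generated.
- **(T4)** If $S$ is a minimal $(1,2)$-surface and $C\in|K_S|$, then $h^0(\mathcal O_S(2K_S)\otimes\mathcal J(\frac12C))\ge3$. This is [CCZ, Theorem 3.2] with $\varepsilon=\frac12$, pushed down from a log resolution.

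We have $6K_X\sim3(K_X+F)+3Z$, so (T1) shows that $|3K_F|$ is not birational. Since $p_g(F)>0$, the surface $F$ is a $(1,2)$- or a $(2,3)$-surface [B].

Identify pluricanonical forms on the generic fibre with rational pluricanonical forms on $X$ without horizontal poles. By the classical description of these surfaces [H], the canonical ring of the generic fibre has the following generators over $\mathbb K$. It has one relation $w^2=f$, with $f\in\mathbb K[u,y]$ squarefree.

- **Case $(1,2)$.** The generators are $\omega,\ u\omega,\ y\omega^2,\ w\omega^5$. Each monomial $u^jy^k$ of $f$ has $j+2k\le10$, and the coefficient $c$ of $y^5$ is nonzero.
- **Case $(2,3)$.** The generators are $\omega,\ u\omega,\ y\omega,\ w\omega^4$, and $\deg f\le 8$.

Any choice of the two middle generators is allowed, and $w$ is unique up to $\mathbb K^*$. By adjunction we can, and always do, normalize $w$ so that
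$$w\omega=\Theta:=dt\wedge du\wedge dy.$$
After blowing up, the involution $\iota:w\mapsto-w$ is biregular on $X$. It satisfies $\iota^*\omega=-\omega$.

By (T1), the field generated by ratios of sections of $6K_X$ contains $t,u,y$. Hence no $\mathbb K^*$-multiple of $w\omega^6$ is regular.

For each $\lambda$, choose a component $E_\lambda$ of $F_\lambda$ minimizing $\operatorname{ord}_E(w\omega^6)/\operatorname{mult}_E F_\lambda$. This choice is unaffected by multiplying $w\omega^6$ by an element of $\mathbb K^*$. Put $v_\lambda=\operatorname{ord}_{E_\lambda}$ and $r_\lambda=\operatorname{mult}_{E_\lambda}F_\lambda$. The absence of a regular multiple means that
$$\sum_\lambda\left\lfloor v_\lambda(w\omega^6)/r_\lambda\right\rfloor\le-1.\tag{2.1}$$

Put $\rho_\lambda=r_\lambda$ for $\lambda\ne\infty$, and $\rho_\infty=-r_\infty$. A wedge product of logarithmic differentials has at most a simple pole along any prime divisor. So, for nonzero rational functions $\phi,\psi$,
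$$v_\lambda(dt\wedge d\phi\wedge d\psi)\ge\rho_\lambda-1+v_\lambda(\phi)+v_\lambda(\psi).\tag{2.2}$$

## 3. Reduction to one valuation

For a nonzero rational function or pluricanonical form $\theta$, put
$$\delta(\theta)=\sum_\lambda v_\lambda(\theta)/r_\lambda.$$
This finite sum is additive on products and vanishes on $\mathbb K^*$. Also $\delta(\omega)\ge1$.

**Lemma 3.1.** $\delta(w)<0$.

*Proof.* Let $T=\sum(1-1/r_\lambda)$. By (2.1), $\delta(w\omega^6)\le T-1$. By (T2), we may choose $u$ with $\delta(u\omega)\ge-2$.

Let $\psi\in\mathbb K[u,y]$ have $\psi_y\neq0$. Apply (2.2) to $dt\wedge du\wedge d\psi=\psi_y\,w\omega$, divide by $r_\lambda$, and sum. This gives
$$\delta(\psi_y)-\delta(\psi)\ge T-2+\delta(u\omega)+4\delta(\omega)-\delta(w\omega^6)\ge1.$$
In case $(2,3)$ we also choose $y$ with $\delta(y\omega)\ge-2$, and the same estimate holds for $\partial_u$.

In either case, a positive number of these differentiations turns $f$ into an element of $\mathbb K^*$. Hence $2\delta(w)=\delta(f)<0$. ∎

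Call a form $\theta$ without horizontal poles *good* if $v_\lambda(\theta)\ge0$ for $\lambda\ne\infty$ and $v_\infty(\theta)\ge-r_\infty$.

**Lemma 3.2.** *The two middle generators can be chosen to be good.*

*Proof. Generators of degree one.* Let $R$ be the zero divisor of the last generator on the canonical model of the generic fibre. Let $G$ be the reduced divisor on $X$ consisting of the horizontal divisors mapping into $R$ and all vertical prime divisors other than the $E_\lambda$ and $\iota E_\lambda$. It is $\iota$-invariant and big on the generic fibre.

The positive part of
$$\operatorname{div}w-\sum_\lambda\frac{v_\lambda(w)}{r_\lambda}F_\lambda$$
is supported on $G$. Thus $MG+\delta(w)F$ is $\mathbb Q$-linearly equivalent to an effective divisor for $M\gg0$. Also $G+NF$ is big for $N\gg0$. Since $\delta(w)<0$, it follows that $G$ is big.

Write $G\sim_{\mathbb Q}A+G'$ with $A$ ample and $G'$ effective. For small rational $\eta>0$, put
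$$\mathcal F=\omega_X(G)\otimes\mathcal J((1-\eta)G+\eta G').$$
Nadel vanishing gives $H^1(\mathcal F)=0$. Since $\mathcal J(\eta G')=\mathcal O_X$, we have $\omega_X\subset\mathcal F\subset\omega_X(G)$. By (T3), the $\mathbb K$-span of $H^0(K_X+G+F_\infty)$ contains all canonical forms of the generic fibre.

On the generic fibre, a form with at most a simple pole along $R$ is the sum of an invariant form $Q(u,y)\omega/w$ and a regular anti-invariant form. So the anti-invariant parts of the sections of $K_X+G+F_\infty$ have no horizontal poles. They are good, and they span the canonical forms of the generic fibre.

*The generator of degree two in case $(1,2)$.* Put $\mathcal F=\mathcal O(2K_X)\otimes\mathcal J(\|K_X\|)$. Then $H^1(\mathcal F)=0$. Let $\mathfrak b$ be the base ideal of $|2K_X+2F|+2Z\subset|4K_X|$, so that $\mathcal J(\|K_X\|)\supset\mathcal J(\mathfrak b^{1/4})$.

Let $\mu:F\to S$ be the minimal model, and write $Z|_F=\mu^*C+K_{F/S}$ with $C\in|K_S|$. Since $|2K_S|$ is free, (T1) gives
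$$\mathfrak b\,\mathcal O_F=\mathcal O_F(-4K_{F/S}-2\mu^*C).$$
By generic restriction and the birational transformation rule, the general fibre of $h_*\mathcal F$ contains $H^0(\mathcal O_S(2K_S)\otimes\mathcal J(\frac12C))$. By (T4), this space has dimension at least 3.

It is not contained in the 3-dimensional space $\operatorname{Sym}^2H^0(K_S)$. If the ideal is trivial, this follows from $h^0(2K_S)=4$. Otherwise all its sections vanish at a singular point of $C$. Such a point is not the base point of $|K_S|$, because $K_S^2=1$ and $|K_S|$ has no fixed part.

By (T3), we can therefore take $y\omega^2\in H^0(2K_X+F_\infty)$. ∎

Write $\deg_{(a,b,c)}$ for the weighted degree in which $t,u,y$ have weights $a,b,c$.

**Proposition 3.3.** *We can choose $t$ and good generators so that $f\in\mathbb C[t,u,y]$ and $v_\infty(w\omega^6)<0$. In case $(2,3)$, moreover, $\deg_{(1,2,2)}f\le14$.*

*Proof.* Take good generators and put $\nu_\lambda=v_\lambda(w\omega^6)+1-\rho_\lambda$. Then (2.1) and (2.2) give
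$$\sum_\lambda\lceil\nu_\lambda/r_\lambda\rceil\le1,\qquad \nu_\lambda\ge v_\lambda(uy\omega^5).$$
The generators are good and $v_\infty(\omega)\ge r_\infty$. Hence all $\nu_\lambda\ge0$, and at most one is nonzero. In case $(2,3)$ we even have $\nu_\infty\ge r_\infty$, so $\nu_\infty=r_\infty$.

In case $(1,2)$, suppose $\nu_\lambda\ne0$ for a finite $\lambda$. Replace $(t,\omega,u,y)$ by
$$\left(\frac1{t-\lambda},\ (t-\lambda)\omega,\ \frac u{(t-\lambda)^2},\ \frac y{(t-\lambda)^3}\right).$$
The generators remain good, and $w\omega^6$ is multiplied by $-(t-\lambda)^{-2}$. Each fibre keeps its number $\nu$. So in both cases we may assume $\nu_\lambda=0$ for every finite $\lambda$. Since $\nu_\infty\le r_\infty$, we have $v_\infty(w\omega^6)<0$.

For finite $\lambda$, it follows that $v_\lambda(\omega)=v_\lambda(u)=v_\lambda(y)=0$, and that (2.2) is an equality for $(u,y)$. Thus $d\log(t-\lambda)\wedge du\wedge dy$ has nonzero residue along $E_\lambda$. So $u,y$ restrict to algebraically independent functions on $E_\lambda$.

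Consequently $v_\lambda(f)$ is the minimum of $v_\lambda$ on the coefficients of $f$. Since $v_\lambda(f)=2(r_\lambda-1)\ge0$, these coefficients are polynomials in $t$.

In case $(2,3)$, the equality $\nu_\infty=r_\infty$ forces $v_\infty(\omega)=r_\infty$ and $v_\infty(u)=v_\infty(y)=-2r_\infty$. It also forces equality in (2.2). The same argument, applied to $u/t^2$ and $y/t^2$, gives
$$r_\infty\deg_{(1,2,2)}f=-v_\infty(f)=12r_\infty+2\le14r_\infty.\qquad∎$$

## 4. The degree of the equation in case $(1,2)$

Consider polynomial substitutions $u\mapsto u+\phi(t)$ and $y\mapsto y+\psi(t,u)$ with $\deg_u\psi\le2$. They preserve $\Theta$, the polynomiality of $f$, and the description of the generic fibre in §2.

**Proposition 4.1.** *After such a substitution, one of the following holds:*

1. $\deg_{(1,2,3)}f\le16$;
2. $\deg_{(1,2,2)}f\le14$;
3. $\deg_{(2,3,5)}f\le26$, *and $f$ contains $tu^8$ or $u^7y$.*

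In this section put $d=-v_\infty$, and
$$r=d(t),\quad p=d(u),\quad q=d(y),\quad n=v_\infty(\omega),\quad D=-v_\infty(\Theta)-1.$$
Proposition 3.3 and (2.2) give
$$1\le r\le n,\quad p\le n+r,\quad q\le2n+r,\quad D\ge5n,\quad d(f)=2(n+D+1),\tag{4.1}$$
$$D+d(\phi_u\psi_y-\phi_y\psi_u)\le r+d(\phi)+d(\psi).\tag{4.2}$$

In particular $r+p+q\ge5n$, so $p,q>0$. All these relations persist under substitutions that do not increase $p$ or $q$. We may therefore assume that **no substitution lowers $p$ or $q$**.

A bar denotes the leading class in the graded domain associated with $d$. We write $W=\deg_{(r,p,q)}$, and $P^+$ for the top $W$-homogeneous part of a polynomial $P$.

**Lemma 4.2.** *Let $L\supset\mathbb C$ be a subfield of $\mathbb C(t,u,y)$, and let $x$ be an element transcendental over $L$. Suppose that $d(\partial_x\psi)\le d(\psi)-d(x)+\eta$ for all nonzero $\psi\in L(x)$.*

*For $0\ne P=\sum P_ix^i\in L[x]$, put $M=\max_i(d(P_i)+i\,d(x))$. Let $\bar P(Y)=\sum\bar P_iY^i$, summed over the indices attaining $M$. If $\bar x$ is a root of $\bar P$ of multiplicity $m\geq0$, then $M\le d(P)+m\eta$.*

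*Proof.* Since $\bar P^{(m)}(\bar x)\ne0$, we have $d(\partial_x^mP)=M-m\,d(x)$. Apply the hypothesis $m$ times. ∎

If $m\ge1$, then $d(P)<M$, so $\eta>0$. Also, $m$ times the degree of $\bar x$ over the fraction field of $\operatorname{gr}L$ is at most $\deg P$.

### Proof of Proposition 4.1

Assume that alternative 1 fails.

**Step 1: numerical inequalities.** Define nonnegative integers
$$b=n-r,\qquad\alpha=n+r-p,\qquad\gamma=2n+r-q.$$
Thus $p=2r+b-\alpha$ and $q=3r+2b-\gamma$.

Let $\eta_0$ and $\eta_1$ be the least constants allowed in Lemma 4.2 for $(L,x)=(\mathbb C(t),u)$ and $(\mathbb C(t,u),y)$, respectively. Apply (4.2) with $\phi\in\mathbb C(t,u)$. It shows that these are nonnegative integers with
$$\eta_0+\eta_1\le r+p+q-D.$$

Let $e\le\infty$ be the degree of $\bar u$ over $\mathbb C(\bar t)$. Then $d=W$ on polynomials in $t,u$ of $u$-degree less than $e$. Write $f=\sum f_ky^k$, and let $m\le5$ be the multiplicity in Lemma 4.2 for this expansion. Put
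$$\varepsilon_0=\begin{cases}\eta_0&e<\infty,\\0&e=\infty,\end{cases}\qquad
\varepsilon=\begin{cases}\eta_1&m\ge3,\\0&m\le2.\end{cases}$$
Note that $\varepsilon\ge1$ when $m\ge3$. Since $D\ge5n$,
$$r=\sigma+2b+\alpha+\gamma+\varepsilon_0+\varepsilon\quad\text{with }\sigma\ge0.\tag{4.3}$$

Put $\Lambda=14r+8b-2\alpha-2\gamma+2$. By (4.1), $d(f)\le\Lambda-2\eta_0-2\eta_1$. Lemma 4.2 then gives
$$d(f_k)+kq\le\Lambda-2\varepsilon_0+(m-2)\varepsilon.\tag{4.4}$$
Let $a_0=\deg c$, where $c=f_5\in\mathbb C[t]$. For $k=5$, (4.4) reads
$$(a_0+1)r+2b+2\alpha+2\varepsilon_0\le2+3\gamma+(m-2)\varepsilon.\tag{4.5}$$

Suppose $e<\infty$. The minimal relation has the form $\bar u^e=\text{const}\cdot\bar t^{\,l}$, and $\varepsilon_0\ge1$. Minimality of $p$ gives $r\nmid p$, while $r\mid ep$. Hence $|\alpha-b|\ge r/e$. On the other hand, (4.3) and (4.5) give
$$8b+5\alpha+5\varepsilon_0\le(2-a_0)r+2.$$
Thus $5/e<2-a_0$. We conclude that
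$$e<\infty\ \Longrightarrow\ (a_0=0,\ e\ge3)\ \text{ or }\ (a_0=1,\ e\ge6).\tag{4.6}$$

In all cases $e\ge3$, and $\deg_uf_k\le10$. So Lemma 4.2 gives $W(f_k)\le d(f_k)+3\varepsilon_0$. Therefore
$$W(f)\le\Lambda+\varepsilon_0+(m-2)\varepsilon.\tag{4.7}$$

Since alternative 1 fails, $f$ contains a monomial $t^au^jy^k$ with $N:=a+2j+3k-14\ge3$. For this monomial, (4.7) says
$$Nr\le2+\Phi(j,k)+\varepsilon_0+(m-2)\varepsilon,$$
where
$$\Phi(j,k)=(8-j-2k)b+(j-2)\alpha+(k-2)\gamma.$$

Let $\Pi$ be the polygon with vertices $(0,5),(4,3),(7,1),(8,0),(0,0)$. The only possible exponents $(j,k)$ outside $\Pi$ are $(6,2),(9,0),(8,1),(10,0)$. For these, $N\ge4,4,5,6$ respectively. Lowering $j$ by $1,1,1,2$ brings them into $\Pi$, and each unit step lowers $\Phi$ by $\alpha-b\le r$. Hence some vertex $(j,k)$ of $\Pi$ satisfies
$$3r\le2+\Phi(j,k)+\varepsilon_0+(m-2)\varepsilon.\tag{4.8}$$

For the vertices $(0,5)$ and $(4,3)$, substitute (4.3) into (4.8). For the other vertices, first add (4.5), dropping $a_0r$, and then substitute. At least one of the following inequalities holds:
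$$\begin{array}{ll}
(0,5):&3\sigma+8b+5\alpha+2\varepsilon_0+(5-m)\varepsilon\le2,\\
(4,3):&3\sigma+8b+\alpha+2\gamma+2\varepsilon_0+(5-m)\varepsilon\le2,\\
(0,0):&4\sigma+2b+8\alpha+3\gamma+5\varepsilon_0+(8-2m)\varepsilon\le4,\\
(7,1):&4\sigma+11b+\alpha+2\gamma+5\varepsilon_0+(8-2m)\varepsilon\le4,\\
(8,0):&4\sigma+10b+3\gamma+5\varepsilon_0+(8-2m)\varepsilon\le4.
\end{array}\tag{4.9}$$

**Step 2: $e=\infty$.** Otherwise $\varepsilon_0\ge1$ and $b+\alpha\ge1$. If $m\le4$, all five inequalities fail. So $m=5$ and $\bar f(Y)=\bar c\,(Y-\bar y)^5$. Comparing coefficients gives
$$\bar f_4=-5\bar c\bar y,\qquad2\bar f_4^{\,2}=5\bar c\bar f_3.$$

Since $\deg_uf_4\le2<e$, the class $\bar f_4$ is represented by $f_4^+$. If $a_0=1$, then $e\ge6$ by (4.6). The identity $2(f_4^+)^2=5c^+f_3^+$, of $u$-degree at most 4, then holds in $\mathbb C[t,u]$. So $t\mid f_4^+$.

Thus $f_4^+/c^+$ is a polynomial in both cases of (4.6). Replacing $y$ by $y+f_4^+/(5c^+)$ lowers $q$, a contradiction.

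Hence $\varepsilon_0=0$, and $d=W$ on $\mathbb C[t,u]$.

If $m\ge3$, then $\bar y$ has degree one over $\mathbb C(\bar t,\bar u)$. Write $\bar y=\bar B/\bar A$ with $A,B\in\mathbb C[t,u]$ coprime and $W$-homogeneous. Then $H=Ay-B$ satisfies $H^m\mid f^+$.

**Step 3: if $m\ge3$, then $b+\alpha>0$.** Suppose $m\ge3$ and $b=\alpha=0$. Then $p=2r$, so $q=d(B/A)$ and $\gamma$ are multiples of $r$. Since $\gamma\le r-\varepsilon<r$, we get $\gamma=0$ and $q=3r$.

Put $y'=H/A$ and $d(y')=3r-\theta$. The hypothesis of Lemma 4.2 holds for $y'$ over $\mathbb C(t,u)$ with constant $\varepsilon-\theta$. In particular $1\le\theta\le\varepsilon\le r$.

Expand $f=\sum g_ky'^k$, where $g_k\in\mathbb C[t,u,1/A]$. If $\theta<r$, then $r\nmid d(y')$. So $\bar y'\notin\mathbb C(\bar t,\bar u)$, and the multiplicity for this expansion is at most 2. If $\theta=r$, then $\varepsilon-\theta=0$. In both cases,
$$d(g_k)+k(3r-\theta)\le d(f)+2(\varepsilon-\theta)\le14r+2-2\theta\le14r.$$
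Thus $g_k$ has degree at most $14-2k$ in the grading with weights $(1,2,3)$.

In this grading $y'$ is homogeneous of degree 3. So the component of $f$ of degree $15+a_0$ involves only powers $y'^k$ with $k\ge a_0+1$. By Gauss's lemma it is divisible by $H^{a_0+1}$.

The coefficient of $y^5$ in that component is a nonzero multiple of $t^{a_0}$. Hence $A^{a_0+1}\mid t^{a_0}$, and $A$ is constant. Then $y\mapsto y'$ is an allowed substitution lowering $q$, a contradiction.

**Step 4: $m\le3$.** Suppose $m\ge4$. Since $\deg_{(0,1,2)}f\le10$, we have $\deg_{(0,1,2)}H\le2$. So we may take $A=t^l$, and $\deg_uB\le2$. Minimality of $q$ gives $l\ge1$.

As $B$ is prime to $t$, it contains a monomial $u^i$ with $ip=q+lr$. Since $\gamma<r$, we have $q>p$, so $i=2$. The relation becomes $\gamma-2\alpha=(l-1)r$. Thus $l=1$ and $\gamma=2\alpha$.

Now $W(f)\ge2mp$, and $\varepsilon\le r-2b-3\alpha$ by (4.3). Substituting in (4.7) gives
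$$(3m-12)r+(4m-12)b+m\alpha\le2.$$
Hence $b=\alpha=0$, contradicting Step 3.

**Step 5: conclusion.** Suppose $b=\alpha=0$. By Step 3, $\varepsilon=0$. Then (4.8) gives $3r\le2+3\gamma$, so $\gamma=r$. Thus $(r,p,q)=r(1,2,2)$, and (4.7) gives $W(f)\le12r+2\le14r$. This is alternative 2.

Suppose $b+\alpha>0$. Since $m\le3$, (4.3) and (4.5) give
$$\sigma+4b+3\alpha\le2+2\gamma.$$
In particular $\gamma\ge1$, so the first three inequalities in (4.9) fail. Each of the last two forces $b=\sigma=\varepsilon=0$ and $\gamma=1$. Then $\alpha=1$ and $(r,p,q)=(2,3,5)$, and (4.7) gives $W(f)\le26$.

Finally, a monomial with $2a+3j+5k\le26$ and $a+2j+3k\ge17$ has $j+k\ge8$. It is therefore $tu^8$ or $u^7y$. This is alternative 3. ∎

## 5. The canonical model

We first prove a local lemma. Recall that if $g$ is squarefree and has multiplicity at most 2, then the threefold $z^2=g$ is smooth or of type $cA$, hence canonical.

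**Lemma 5.1.** *Let $\mu_2$ act on $(x_1,x_2,x_3,z)$ by the signs $(+,-,-,-)$. Let $g(x_1,x_2,x_3)$ be an invariant squarefree polynomial. Suppose that $g(x_1,0,0)$ has order at most 4 at $0$, and that $g$ contains a monomial of weight at most 4 for the weights $(2,1,1)$.*

*Then every divisor over $U=\{z^2=g\}/\mu_2$ centred above $x=0$ has nonnegative discrepancy.*

*Proof.* If $g(0)\ne0$, the point is smooth. Assume $g(0)=0$. Near the origin the action has no other fixed point.

Let $S\subset U$ be the surface $x_3=\lambda x_2$, with $\lambda$ general. In the coordinates $\xi=x_2^2$ and $\zeta=x_2z$, its equation is
$$\zeta^2=\xi\,g_\lambda(x_1,\xi),\qquad g_\lambda(x_1,x_2^2)=g(x_1,x_2,\lambda x_2).$$
The branch curve is reduced by Bertini's theorem, and has multiplicity at most 3.

Suppose it has a simple singularity. Then $S$ is Du Val, and $(U,S)$ is plt by inversion of adjunction [KM, Theorem 5.50]. Since $K_U+S$ is Cartier, $U$ is canonical at the point.

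Otherwise the tangent cone of the branch curve is $\xi^3$. Moreover $x_1^3$ does not occur in $g$, since it would give an $E_7$ point. Hence $g$ has multiplicity 4, with initial form
$$g_4=a x_1^4+x_1^2q_2(x_2,x_3)+q_4(x_2,x_3),\qquad a\ne0,\quad q_4\ne0.$$

Blow up the origin of $\mathbb C^3$ and normalize the double cover. This modification is crepant, and so is its quotient by $\mu_2$. Above the exceptional plane, the fixed points are exactly those with $x_1=q_4=0$.

At every other point, the quartic $g_4=0$ has multiplicity at most 2. Indeed, a triple point with $x_1\neq0$ and its mirror image would span a line contained in the quartic. That line passes through $(1:0:0)$, which is not on the quartic. So the new quotient is canonical along the exceptional divisor, except possibly at the fixed points.

At a fixed point, change $x_2,x_3$ linearly so that it is $x_1=x_3=0$. In the coordinates $(x_3/x_2,\ x_1/x_2,\ x_2)$, the polynomial $g/x_2^4$ again satisfies the hypotheses of the lemma.

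A divisor of negative discrepancy would therefore make this process continue forever. This is impossible: the log discrepancy of the induced divisorial valuation over the smooth base is positive, and it drops by a positive integer at each point blow-up. ∎

Homogenize $f$ with a variable $s$ of weight 1, to degree 14, 16 or 26 according to Propositions 3.3 and 4.1. We obtain a hypersurface $V=\{w^2=\tilde f\}$ as in Theorem A, birational to $X$. After blowing up, there is a morphism $\pi:X\to V$.

Let $\kappa$ be the weight of $t$. The dualizing sheaf of $V$ is $\mathcal O_V(\kappa)$, and its sections $s^\kappa,t$ correspond to $\omega,t\omega$. These forms are regular on $X$ and generate $\omega_V$ away from the curve
$$\Gamma=V\cap\{s=t=0\}.$$
So $V\setminus\Gamma$ is normal with canonical singularities. Since $V$ is Cohen–Macaulay, it is normal everywhere.

Every section of $mK_X$ is thus a polynomial of degree $m\kappa$, and $V$ is canonical wherever such a section is nonzero. If $V$ is canonical everywhere, it is the canonical model, because $K_V$ is ample. Let $P_u,P_y$ denote the coordinate points of $u,y$.

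**Degree 26.** The polynomial $\tilde f$ contains $sy^5$, and it contains $tu^8$ or $u^7y$. So $P_y$ and $P_u$ are terminal quotient points of types $\frac15(2,3,3)$ and $\frac13(1,2,1)$.

At the other points of $\Gamma$ we have $uy\ne0$, and the ambient space is smooth. There
$$\partial_s\tilde f(0,0,u,y)=y^2(c_0y^3+c_1u^5),\qquad c_0\ne0,$$
has at most simple zeros. So $\tilde f$ has multiplicity at most 2, and $V$ is canonical.

**Degree 16, and degree 14 in case $(2,3)$.** By (T1), some section $Q\omega^2$ of $2K_X+2F_\infty$ restricts to $u^2\omega^2$ on a general fibre. Then $Q\omega^4$ is regular. The corresponding quartic restricts to $u^2$ on $s=t=0$. Hence, in degrees 14 and 16, $V$ is canonical except possibly at $P_y$.

In case $(2,3)$ the same argument applies to $y^2$, so $V$ is canonical. In degree 16, $\tilde f$ contains $sy^5$ or $ty^5$. So $P_y$ is a terminal point of type $\frac13(1,2,2)$, and $V$ is canonical.

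**Degree 14 in case $(1,2)$.** Again only $P_y$ is in question. Near it, $V$ is the quotient of $w^2=\tilde f(s,t,u,1)$ by the involution negating $s,t,w$. So $\omega_V$ is generated by $s\Omega,t\Omega,w\Omega$, where $\Omega=ds\wedge dt\wedge du/w$.

The first two forms are constant multiples of $\omega,t\omega$. The third is the pullback of a regular form on $\mathbb C^3/\mu_2=A_1\times\mathbb C$, which has canonical singularities. All three are therefore regular on $X$ over a neighbourhood of $P_y$. Hence $\pi_*\omega_X=\omega_V$, and Grauert–Riemenschneider vanishing gives
$$H^1(K_X)=H^1(\mathcal O_V(1))=0.$$
Consequently $h^0(K_X+F)=4$.

Suppose $V$ is not canonical at $P_y$. Then $y\omega^2$ has a pole along a vertical prime divisor $E\subset X$. After a linear change of $s,t$, which preserves the form of the equation, we may assume that $E\subset F_\infty$.

Every section of $K_X+F_\infty$ is $Q\omega$ with $Q\in\langle1,t,t^2,u,y\rangle$, because $Q\omega^2$ is regular. The term $y$ cannot occur, since $y\omega$ has a horizontal pole. Counting dimensions gives $u\omega\in H^0(K_X+F_\infty)$.

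Define $r,p,q,n$ as in §4, now using $E$. Then $n\ge r>0$, $p\le n+r$ and $q>2n$. Put
$$x_1=\frac1t,\qquad x_2=\frac t{\sqrt y},\qquad x_3=\frac u{t\sqrt y},\qquad z=\frac w{t^2y^{5/2}}.$$
These inequalities show that $x_1,x_2,x_3$ have positive order along $E$.

The equation becomes $z^2=g$, where the monomial $t^au^jy^k$ becomes
$$x_1^{14-a-2j-2k}\,x_2^{10-j-2k}\,x_3^{\,j}.\tag{5.1}$$
Since $c\ne0$, the polynomial $g(x_1,0,0)$ is nonzero of order at most 4. In particular neither $x_2$ nor $x_3$ divides $g$. So $g$ is squarefree, because $\tilde f$ is.

The quotient $U=\{z^2=g\}/\mu_2$ is birational to $X$. The form $y\omega^2$ is a constant multiple of $(dx_1\wedge dx_2\wedge dx_3/z)^2$, which generates $\mathcal O_U(2K_U)$. So $E$ has negative discrepancy over $U$.

By Lemma 5.1, every monomial (5.1) of $g$ has weight greater than 4. That weight is $38-2(a+2j+3k)$. Hence $\deg_{(1,2,3)}f\le16$, and the degree 16 case shows that the canonical model is of type $X_{16}$.

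This proves the "only if" part of Theorem A.

## 6. Completion of the proofs

**Proof of Theorem A.** Let $V$ be a hypersurface as in the theorem, with canonical singularities. Then $H^0(mK_V)$ is the part of its coordinate ring of degree $m\kappa$. This gives $p_g=2$ and the listed volumes and plurigenera.

Since $\operatorname{wt}y\le6\kappa<\operatorname{wt}w$, ratios of sections of $6K_V$ generate exactly $\mathbb C(t,u,y)$. So $\varphi_6$ has degree 2.

The following three hypersurfaces are quasismooth, and their singularities are the terminal quotient points listed in the table:
$$w^2=s^{14}+t^{14}+u^7+y^7,$$
$$w^2=s^{16}+t^{16}+u^8+sy^5,$$
$$w^2=s^{26}+t^{13}+tu^8+sy^5.$$
The plurigenera determine the basket [Fl], so the basket is the same for all members of each type. ∎

**Proof of Corollary B.**

(1) Since $p_g>0$, failure of $\varphi_7$ implies failure of $\varphi_6$. Among the three types, $7\kappa<\operatorname{wt}w$ holds only for $X_{16}$. That volume $1/3$ forces this type is the theorem of [CHJ].

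(2) The covering involution is intrinsic, being the involution of $\varphi_6$. So isomorphism classes correspond to orbits of $\tilde f$ under graded automorphisms of $\mathbb C[s,t,u,y]$. The stabilizers are finite because $V$ is of general type. The spaces of polynomials have dimensions $204,204,172$, and a general polynomial gives canonical singularities. The groups have dimensions $14,15,12$.

(3) The proof shows that $(2,3)$-fibres occur only for type $X_{14}$. For this type a general fibre is a member of $|K_V|$, so it has canonical degree $1/2$.

In case $(1,2)$, the genus 2 curves are given by fixing $t$ and $u$. Each has one point at infinity, where $y$ and $w$ have poles of orders 2 and 5. Since $5/\operatorname{wt}w<2/\operatorname{wt}y$, their canonical degree is $2\kappa/\operatorname{wt}y$. This equals $1$, $2/3$ and $4/5$ for the three types. Together with the table, this identifies the cases.

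For a general $X_{14}$, the general fibre is a double plane branched along a smooth septic and a transversal line. It is a $(2,3)$-surface, so case (2) occurs.

Now let $\tilde f$ be a general linear combination of
$$s^{14},\quad t^{14},\quad u^7,\quad u^4y^3,\quad s^4y^5,\quad t^4y^5.$$
By Bertini's theorem, $V$ is quasismooth away from $P_y$, with only points of type $\frac12(1,1,1)$. It is canonical at $P_y$ by Lemma 5.1, with $(x_1,x_2,x_3)=(u,s,t)$. Its general fibre is birational to a surface of degree 10 in $\mathbb P(1,1,2,5)$, so it has $p_g\le2$. By §2 it is a $(1,2)$-surface. Thus cases (3)(iii) and (3)(iv) occur.

(4) By (3), every threefold with non-birational $\varphi_6$ falls under case (2) or (3) of [CHP]. The elements of $\mathbb S_2$ satisfy $P_2\le4$ and $K^3\ge5/14$ [CHP, §4.5]. Among our three baskets, only that of $X_{26}$ satisfies both conditions. ∎
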